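\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\hav}{hav}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{Optimal retractions of CAT(1) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best Lipschitz constant for retractions of CAT(1) spaces to convex subsets of a given radius $r$.
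It is finite exactly when $r<\pi$; Lytchak and Petrunin showed that it equals $1$ for $r\le\frac\pi2$.
The same constant is optimal in Kirszbraun's extension problem for CAT(1) targets of radius~$r$.
For $r<\frac\pi2$ we give an explicit rate of contraction that cannot be lowered.
\end{abstract}

\section{Introduction}

A subset $K$ of a $\CAT(1)$ space will be called \emph{convex} if it contains the geodesic between any two of its points at distance less than $\pi$.
This includes the \emph{weakly convex} sets, which contain some minimizing geodesic between each pair of their points.
A map is \emph{short} if it is $1$-Lipschitz.
We write $\lip_x\Phi$ for the infimum of the Lipschitz constants of $\Phi$ on neighborhoods of $x$.

For $0<r<\pi$, let $L(r)$ be the least positive number $L$ such that
\begin{equation}\label{eq:L}
\sin t\le L\cdot\sin r\cdot\cos\frac{r-t}{L}\qquad\text{for all }t\in[0,r].
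\end{equation}
For $0<r\le\frac\pi2$ and $0\le h\le\frac\pi2$, set
\[
\lambda_r(h)=\frac{2\cdot(\cos h)^{k-1}}{(1+\sin h)^k+(1-\sin h)^k},
\qquad\text{where } k=\frac{\pi}{2r}.
\]
Thus $\lambda_{\pi/2}\equiv1$, while $\lambda_r(h)<1$ if $r<\frac\pi2$ and $h>0$.

\begin{theorem}\label{thm:main}
Let $K$ be a nonempty closed convex subset of a complete $\CAT(1)$ space $\U$, and let $0<r<\pi$.
Assume that $K$ lies in the closed ball of radius $r$ about a point $p\in K$.
\begin{enumerate}[(a)]
\item There is an $L(r)$-Lipschitz retraction $\Phi\colon\U\to K$.
\item If $r\le\frac\pi2$, then there is a short retraction $\Phi\colon\U\to K$ such that for all $x\in\U$
\begin{equation}\label{eq:rate}
\lip_x\Phi\le\lambda_r(h(x)),\qquad\text{where } h(x)=\min\{\dist_Kx,\tfrac\pi2\}.
\end{equation}
If $r<\frac\pi2$, then the center $p$ need not belong to $K$.
\end{enumerate}
\end{theorem}

The equator of $\Sph^2$ is not a retract of $\Sph^2$.
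So one cannot allow $r\ge\pi$, nor can one drop the condition $p\in K$ when $r\ge\frac\pi2$.
Both estimates are optimal as well.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\frac\pi2<r<\pi$ and $M<L(r)$.
Then there are $\U$, $K$ and $p$ as in Theorem~\ref{thm:main}, with $K$ weakly convex, that admit no $M$-Lipschitz retraction $\U\to K$.
One can take $\U$ to be a sphere with a smooth Riemannian metric and $K$ a ball with totally geodesic boundary.
Alternatively, one can take $\U$ to be a compact two-dimensional length space.
\item Let $0<r\le\frac\pi2$, and let $K$ be an arc of length $2r$ on the equator of $\Sph^2$.
If a retraction $\Phi\colon\Sph^2\to K$ satisfies \eqref{eq:rate} everywhere, then equality holds in the whole open lune between the meridians through the ends of $K$ that contains the midpoint of $K$.
\end{enumerate}
\end{theorem}

Part (b) says that Theorem~\ref{thm:main}(b) becomes false if $\lambda_r$ is decreased at a single point of $[0,\frac\pi2)$.

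We have $L(r)=1$ for $r\le\frac\pi2$. For $\frac\pi2\le r<\pi$,
\begin{equation}\label{eq:bounds}
\max\Bigl\{\frac{2r}\pi,\ \frac1{\sin r}\Bigr\}\le L(r)\le
\min\Bigl\{\frac{2r}{\pi\sin r},\ \frac1{\sin r}+\frac{r^2\sin r}2\Bigr\};
\end{equation}
see Appendix~\ref{app:L}.
In particular, $L(r)=\frac{2r}\pi+O((r-\frac\pi2)^2)$ as $r$ decreases to $\frac\pi2$, and $L(r)-\frac1{\sin r}\to0$ as $r\to\pi$.

The same construction and the same examples solve two related problems.

\begin{corollary}\label{cor}
Let $\U$ be a complete length $\CAT(1)$ space that coincides with one of its closed balls of radius $r$, where $0<r<\pi$.
\begin{enumerate}[(a)]
\item Let $\mathcal X$ be a complete length space with curvature at least $1$ in the sense of Alexandrov.
Then every short map from a subset of $\mathcal X$ to $\U$ has an $L(r)$-Lipschitz extension $\mathcal X\to\U$.
\item For every $m$, the product $\U^m$ admits an $L(r)$-Lipschitz retraction to its diagonal.
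\end{enumerate}
In neither statement can $L(r)$ be replaced by a smaller number depending only on $r$.
\end{corollary}

We do not determine the best constant in (b) for a fixed $m$.
The dimension of our smooth examples is also not bounded.

\paragraph{Earlier work.}
The closest result is due to Alexander Lytchak and Anton Petrunin \cite[Theorem 1.1]{LP}.
They constructed a short retraction to a weakly convex set when $r\le\frac\pi2$.
They also showed that if $\U$ is $\CAT(\kappa)$ with $\kappa<1$, then one can have $\lip_x\Phi<1$ for all $x\notin K$.
After rescaling, the latter case becomes the case $r<\frac\pi2$ in a $\CAT(1)$ space.
So both statements are contained in Theorem~\ref{thm:main}(b).
We are not aware of earlier results of this kind for $r>\frac\pi2$.

Corollary~\ref{cor}(b) for $m=2$ and $r\le\frac\pi2$ is also proved in \cite{LP}, where it serves as a substitute for the convex functions of Wilfrid Kendall \cite{Kendall}.
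Corollary~\ref{cor}(a) for $r\le\frac\pi2$ is the generalized Kirszbraun theorem of Urs Lang and Viktor Schroeder \cite{LS}, in the form given by Stephanie Alexander, Vitali Kapovitch and Anton Petrunin \cite{AKP-K}.

\paragraph{About the proofs.}
The retraction is a composition of two maps.
The first is a short map from $\U$ to the spherical cone over $K$; it needs no assumption on the size of $K$.
The second pushes the cone back to $K$ along geodesics to $p$.
It is described by a single function on a spherical triangle, and the two parts of Theorem~\ref{thm:main} come from two choices of this function.

Three ideas are borrowed from \cite{LP}: using the spherical cone over $K$, projecting in the Euclidean cone over $\U$ (which goes back to \cite{AKP-K}), and mapping a product to a spherical join.
Their main tool, the tractrix flow, is not needed here.

In the smooth examples, inequality \eqref{eq:L} is forced by a comparison of volumes in high dimension.
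In the two-dimensional examples, given in Appendix~\ref{app:2d}, the role of high dimension is played by graphs of large girth and large chromatic number.

\section{Radial retractions}

Our conventions are those of \cite{BH}.
In particular, in a $\CAT(1)$ space only points at distance less than $\pi$ have to be joined by geodesics.
We set $|x-y|_\pi=\min\{|x-y|,\pi\}$ and $\hav a=\sin^2\frac a2$.
The spherical law of cosines then takes the form
\[
\hav c=\hav(a-b)+\sin a\cdot\sin b\cdot\hav\alpha,
\]
where $\alpha$ is the angle opposite to the side $c$.
We will often use that a map on a length space with $\lip\le M$ everywhere is $M$-Lipschitz.

Let $K$ be a complete $\CAT(1)$ space.
The \emph{spherical cone} $\J=K\star\{s\}$ consists of the pairs $(x,h)\in K\times[0,\frac\pi2]$, with all pairs $(x,\frac\pi2)$ identified to the pole $s$.
The distance $D\in[0,\pi]$ between $(x_1,h_1)$ and $(x_2,h_2)$ is given by
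\begin{equation}\label{eq:cone}
\hav D=\hav(h_1-h_2)+\cos h_1\cdot\cos h_2\cdot\hav|x_1-x_2|_\pi.
\end{equation}
The space $\J$ is complete and $\CAT(1)$, as is any spherical join of complete $\CAT(1)$ spaces \cite[II.3.14, II.3.15]{BH}.
It is geodesic, since points at distance $\pi$ can be joined through $s$.

Suppose that $K$ lies in the closed ball of radius $r<\pi$ about $p\in K$.
Informally, we treat $h$ as time and slide each point $x$ to $p$ along a geodesic, on a schedule that depends only on $t=|p-x|$.

To be precise, consider the triangle $T=[0,r]\star\{s\}$.
We regard it as a convex subset of $\Sph^2$, with longitude $t\in[0,r]$ and latitude $h\in[0,\frac\pi2]$.
For $z=(t,h)\in T$, set
\[y(z)=\cos h\cdot\sin t.\]
This is the sine of the distance from $z$ to the great circle $E$ that contains the meridian $t=0$.
Let $\gamma_x$ be the unit-speed geodesic from $p$ to $x\in K$.

\begin{proposition}\label{prop:radial}
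Let $\mu\colon[0,\frac\pi2]\to[0,\infty)$ be continuous.
Suppose that a function $\varphi\colon T\to\RR$ satisfies the following conditions at every $z=(t,h)\in T$:
\begin{enumerate}[(i)]
\item $0\le\varphi(t,h)\le t$ and $\varphi(t,0)=t$;
\item $\lip_z\varphi\le\mu(h)$;
\item $\sin\varphi(z)\le\mu(h)\cdot y(z)$.
\end{enumerate}
Then the map $R\colon\J\to K$ defined by $R(x,h)=\gamma_x(\varphi(|p-x|,h))$ satisfies
\[R(x,0)=x\qquad\text{and}\qquad\lip_{(x,h)}R\le\mu(h).\]
In particular, $R$ is $(\max\mu)$-Lipschitz.
\end{proposition}

The next proposition shows that among all $\CAT(1)$ spaces containing $K$ as a convex subset, the cone is the hardest one to retract.

\begin{proposition}\label{prop:cone}
Let $K$ be a nonempty closed convex subset of a complete $\CAT(1)$ space $\U$, and set $h(x)=\min\{\dist_Kx,\frac\pi2\}$.
Then there is a short map $\sigma\colon\U\to K\star\{s\}$ of the form $\sigma(x)=(\bar x,h(x))$, where $\bar x=x$ for $x\in K$.
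\end{proposition}

\begin{proof}[Proof of \ref{prop:radial}]
By (i), $\varphi$ vanishes at the pole.
Hence $R$ is well defined, and $R(x,0)=x$.

Fix $(x_0,h_0)\in\J$ and $M>\mu(h_0)$.
Take two points $(x_1,h_1)$ and $(x_2,h_2)$ in a small neighborhood of $(x_0,h_0)$, and let $D$ be the distance between them.
Set
\[
t_i=|p-x_i|,\quad z_i=(t_i,h_i),\quad \varphi_i=\varphi(z_i),\quad R_i=R(x_i,h_i),\quad\delta=|z_1-z_2|.
\]
By \eqref{eq:cone}, the map $(x,h)\mapsto(|p-x|,h)$ from $\J$ to $T$ is short; in particular, $\delta\le D$.
If the neighborhood is small enough, then (ii) and (iii) give
\begin{equation}\label{eq:local}
|\varphi_1-\varphi_2|\le M\cdot\delta\qquad\text{and}\qquad\sin\varphi_i\le M\cdot y(z_i).
\end{equation}

We claim that $|R_1-R_2|\le\pi$ and that for some $\alpha\in[0,\pi]$
\begin{align}
\hav|x_1-x_2|_\pi&\ge\hav(t_1-t_2)+\sin t_1\cdot\sin t_2\cdot\hav\alpha,\label{eq:A}\\
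\hav|R_1-R_2|&\le\hav(\varphi_1-\varphi_2)+\sin\varphi_1\cdot\sin\varphi_2\cdot\hav\alpha.\label{eq:B}
\end{align}
If the triangle $px_1x_2$ has perimeter less than $2\pi$, let $\alpha$ be its spherical model angle at $p$ (or $0$ if $t_1t_2=0$).
Then \eqref{eq:A} is an equality, and the rest of the claim is the $\CAT(1)$ comparison.
If $h_0<\frac\pi2$, this is the only case that occurs, because $r<\pi$ and $x_1$ is close to $x_2$.

Now suppose that $h_0=\frac\pi2$ and the perimeter is at least $2\pi$.
Take $\alpha=\pi$.
Then the right-hand sides of \eqref{eq:A} and \eqref{eq:B} equal $\hav(2\pi-t_1-t_2)$ and $\hav(\varphi_1+\varphi_2)$.
By the triangle inequality $t_1+t_2\ge\pi$, so $0\le2\pi-t_1-t_2\le|x_1-x_2|_\pi$, and \eqref{eq:A} follows.
Since $\varphi$ is small near the pole, $|R_1-R_2|\le\varphi_1+\varphi_2\le\pi$.
This proves the claim.

By \eqref{eq:cone} and \eqref{eq:A},
\[\hav D\ge\hav\delta+y(z_1)\cdot y(z_2)\cdot\hav\alpha.\]
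The function $a\mapsto\frac{a^2}4-\hav a$ is nonnegative and nondecreasing for $a\ge0$.
Therefore \eqref{eq:local} and \eqref{eq:B} give
\begin{align*}
\hav|R_1-R_2|&\le M^2\cdot\bigl(\tfrac{\delta^2}4+y(z_1)\cdot y(z_2)\cdot\hav\alpha\bigr)\\
&\le M^2\cdot\bigl(\tfrac{\delta^2}4-\hav\delta+\hav D\bigr)\le M^2\cdot\tfrac{D^2}4.
\end{align*}
That is, $2\sin\frac{|R_1-R_2|}2\le M\cdot D$.
Shrinking the neighborhood, we get $\lip_{(x_0,h_0)}R\le M$.
\end{proof}

\begin{proof}[Proof of \ref{prop:cone}]
The Euclidean cone $\Cone\U$ is a complete $\CAT(0)$ space \cite[II.3.14]{BH}, and $\Cone K$ is a closed convex subset of it.
Denote the metric of the cone by $d$, and view $\U$ as its unit sphere.
For $x\in\U$, let $\hat x$ be the point of $\Cone K$ closest to $x$.
For $v\in K$ and $a\ge0$ we have
\[d(x,a\cdot v)^2=1+a^2-2a\cdot\cos|x-v|_\pi.\]
It follows that $d(x,\hat x)=\sin h(x)$ and $\hat x=\cos h(x)\cdot\bar x$ for some $\bar x\in K$, which is unique if $h(x)<\frac\pi2$.
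This defines $\sigma$.

Take $x_1,x_2\in\U$, and set $h_i=h(x_i)$ and $c=d(\hat x_1,\hat x_2)$.
By the obtuse-angle property of projections \cite[II.2.4]{BH},
\[
d(x_1,\hat x_2)^2\ge\sin^2h_1+c^2\qquad\text{and}\qquad d(x_2,\hat x_1)^2\ge\sin^2h_2+c^2.
\]
We also have the standard quadrilateral inequality
\[
d(x_1,\hat x_2)^2+d(x_2,\hat x_1)^2\le d(x_1,x_2)^2+c^2+2\cdot d(x_1,\hat x_1)\cdot d(x_2,\hat x_2).
\]
In the plane it is the Cauchy--Schwarz inequality for $x_1-\hat x_1$ and $x_2-\hat x_2$.
It holds in a $\CAT(0)$ space because there is a plane quadrilateral with the same sides and no shorter diagonals \cite[II.1.11]{BH}.
Combining the three inequalities, we get
\[c^2+(\sin h_1-\sin h_2)^2\le d(x_1,x_2)^2.\]
The left-hand side equals $4\hav|\sigma(x_1)-\sigma(x_2)|$, and the right-hand side equals $4\hav|x_1-x_2|_\pi$.
Hence $\sigma$ is short.
\end{proof}

\section{Proofs}\label{sec:proofs}

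In both parts of Theorem~\ref{thm:main} the retraction is $\Phi=R\circ\sigma$.
It remains to find functions $\varphi$ that satisfy (i)--(iii) for $\mu\equiv L(r)$ and for $\mu=\lambda_r$.

\begin{proof}[Proof of \ref{thm:main}(a)]
Set $L=L(r)$.
Taking first $t=r$ and then $t=0$ in \eqref{eq:L}, we get $L\ge1$ and $\frac rL\le\frac\pi2$.
Denote by $e_\tau$ the point $(\tau,0)\in T$, and define
\[
\varphi(z)=\max\Bigl\{0,\ \max_{0\le\tau\le r}\bigl(\tau-L\cdot|z-e_\tau|\bigr)\Bigr\}.
\]
This function is $L$-Lipschitz, and $\varphi(e_t)=t$ since $L\ge1$.

We have to check that $\varphi(z)\le t$ and $\sin\varphi(z)\le L\cdot y(z)$ for $z=(t,h)$.
We may assume that $\varphi(z)>0$.
Choose $\tau$ at which the maximum is attained, and set $\delta=|z-e_\tau|$.
Then
\[
\delta=\frac{\tau-\varphi(z)}L\le\frac{r-\varphi(z)}L<\frac\pi2
\qquad\text{and}\qquad\cos\delta=\cos h\cdot\cos(\tau-t).
\]
Hence $|\tau-t|\le\delta$, and $\varphi(z)\le\tau-\delta\le t$.

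Suppose $\tau\le\frac\pi2$.
Then $\dist_Ee_\tau=\tau$, so $\dist_Ez\ge\tau-\delta\ge\varphi(z)$.
Therefore $y(z)\ge\sin\varphi(z)$.

Suppose $\tau>\frac\pi2$.
Since $|z-e_t|\le\delta$, the choice of $\tau$ implies that $t\le\tau$.
Consequently
\[\sin t=\sin\tau\cdot\cos(\tau-t)-\cos\tau\cdot\sin(\tau-t)\ge\sin\tau\cdot\cos(\tau-t).\]
Multiplying by $L\cdot\cos h$ and applying \eqref{eq:L}, we obtain
\[
L\cdot y(z)\ge L\cdot\sin\tau\cdot\cos\delta\ge L\cdot\sin r\cdot\cos\frac{r-\varphi(z)}L\ge\sin\varphi(z).\qedhere
\]
\end{proof}

For the next two proofs we use the Mercator coordinates $(t,w)$ on $\Sph^2$.
They are defined by $\sin h=\tanh w$, so that $\cos h=1/\cosh w$ and the metric is $(dt^2+dw^2)/\cosh^2w$.
Let $r\le\frac\pi2$ and $k=\frac\pi{2r}$.
Since $1\pm\sin h=e^{\pm w}\cdot\cos h$, we have
\[\lambda_r(|h|)=\frac{\cosh w}{\cosh(kw)}.\]
The map $S\colon(t,w)\mapsto(kt,kw)$ sends the lune $|t|\le r$ to the hemisphere $|t|\le\frac\pi2$.
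It extends continuously to the poles, and elsewhere it is conformal with factor $k\cdot\lambda_r(|h|)$.

\begin{proof}[Proof of \ref{thm:main}(b)]
For $z\in T$, set $\varphi(z)=\frac1k\cdot\dist_ES(z)$.
Equivalently, $0\le\varphi\le r$ and
\[\sin(k\varphi)=\frac{\sin(kt)}{\cosh(kw)}.\]
Condition (i) follows from this formula.
Away from the pole, (ii) holds with $\mu=\lambda_r$ because $\dist_E$ is short.
It holds at the pole as well, since $\varphi$ and $\lambda_r$ are continuous and small balls in $T$ are convex.

The function $a\cdot\cot a$ decreases on $(0,\pi)$, so $\sin(ka)/\sin a$ is nonincreasing on $(0,r]$.
Hence, if $0<\varphi\le t$, then
\[
\frac{\sin\varphi}{\sin t}\le\frac{\sin(k\varphi)}{\sin(kt)}=\frac1{\cosh(kw)}=\lambda_r(h)\cdot\cos h.
\]
This is (iii).
Since $\lambda_r\le1$, the map $\Phi=R\circ\sigma$ is short, and it satisfies \eqref{eq:rate}.

Now let $r<\frac\pi2$ and $p\notin K$.
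Since $\sigma$ is short,
\[\cos h(p)\cdot\cos|\bar p-x|_\pi\ge\cos|p-x|\ge\cos r>0\]
for all $x\in K$.
So $|\bar p-x|\le r$, and $\bar p\in K$ can serve as the center.
\end{proof}

\begin{proof}[Proof of \ref{thm:sharp}(b)]
Let $K$ be the arc $|t|\le r$, $w=0$.
In the lune $|t|\le r$, the distance to $K$ is the absolute value of the latitude.
The map $S$ sends the ends of $K$ to antipodal points on the boundary of the hemisphere.
Given $x$ in the open lune, join these antipodal points by the half of a great circle that passes through $S(x)$.
Its preimage $c$ passes through $x$ and joins the ends of $K$.
Integrating with respect to arc length, we get
\[
2r\le\length(\Phi\circ c)\le\int_c\lip\Phi\le\int_c\lambda_r\circ h=\frac\pi k=2r.
\]
The function $\lip\Phi$ is upper semicontinuous.
So a strict inequality in \eqref{eq:rate} at $x$ would persist on an arc of $c$, which is impossible.
\end{proof}

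\begin{proof}[Proof of \ref{cor}; existence]
(a) We use the following form of Kirszbraun's theorem \cite[5.1]{AKP-K}.
If a short map from a subset of $\mathcal X$ to a complete $\CAT(1)$ space has its image in a closed ball of radius $\frac\pi2$, then it extends to a short map on $\mathcal X$.

The cone $\U\star\{s\}$ is the closed $\frac\pi2$-ball about $s$, and the map $x\mapsto(x,0)$ is short.
So the given map has a short extension $\mathcal X\to\U\star\{s\}$.
Compose it with the $L(r)$-Lipschitz map $R\colon\U\star\{s\}\to\U$ from the proof of \ref{thm:main}(a).

(b) We follow \cite{LP}.
Rescale $\U^m$ so that
\begin{equation}\label{eq:normalized}
|u-v|^2=\frac1m\cdot\sum_i|u_i-v_i|^2.
\end{equation}
This does not change Lipschitz constants of retractions, and it makes the diagonal $\Delta$ isometric to $\U$.
The $m$-fold spherical join $\mathcal W$ of $\U$ is the unit sphere in $(\Cone\U)^m$.
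The map $\Theta\colon\U^m\to\mathcal W$, $u\mapsto u/\sqrt m$, satisfies
\[\hav|\Theta(u)-\Theta(v)|=\frac1m\cdot\sum_i\hav|u_i-v_i|_\pi.\]
Hence $\lip\Theta\le1$ everywhere, and $|\Theta(u)-\Theta(v)|=|u-v|_\pi$ for $u,v\in\Delta$.
In particular, $\Theta(\Delta)$ is closed and convex, and it lies in the closed $r$-ball about one of its points.
Let $\Phi\colon\mathcal W\to\Theta(\Delta)$ be the retraction given by \ref{thm:main}(a).
Then $(\Theta|_\Delta)^{-1}\circ\Phi\circ\Theta$ is a retraction of the length space $\U^m$ to $\Delta$ with $\lip\le L(r)$ everywhere.
\end{proof}

\section{Smooth examples}

We need three known facts.
First, in a $\CAT(1)$ space a local geodesic of length at most $\pi$ is minimizing \cite[II.1.4]{BH}.
Second, by Reshetnyak's theorem, gluing two $\CAT(1)$ spaces along isometric complete convex subsets gives a $\CAT(1)$ space; see \cite[II.11.1]{BH} and \cite{AKP}.
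The third is a special case of a theorem of Stephanie Alexander and Richard Bishop \cite[Theorem 2.2]{AB}.

\begin{theorem}[Alexander--Bishop]\label{thm:AB}
Let $F$ be a complete length $\CAT(1)$ space and $a>\frac\pi2$.
Suppose that a smooth function $f\colon[0,a]\to[0,\infty)$ vanishes exactly at $0$ and satisfies
\[f''+f\ge0,\qquad f'(0)\ge1,\qquad f\ge1\ \text{ on }[\tfrac\pi2,a].\]
Then the warped product $[0,a]\times_fF$ is $\CAT(1)$.
\end{theorem}

By a \emph{profile} we mean a smooth function $f$ on $[0,a]$ that is positive on $(0,a]$, equals $\sin t$ near $0$, and has $f(a)=1$.
It defines a smooth Riemannian $(n+1)$-dimensional ball
\[\B_n(f)=[0,a]\times_f\Sph^n,\]
whose boundary we identify with the unit sphere $\Sph^n$.
The profile $\sin t$ on $[0,\frac\pi2]$ gives the round hemisphere $\Sph^{n+1}_+$.

\begin{lemma}\label{lem:profile}
Let $\frac\pi2<a<\pi$.
The function $\sin t/\sin a$ on $[0,a]$ is a uniform limit of profiles $f$ with the following properties: $f=1$ near $a$, each $\B_n(f)$ is $\CAT(1)$, and its boundary is a convex, isometrically embedded copy of $\Sph^n$.
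\end{lemma}

\begin{proof}
Choose $A>1$ slightly smaller than $1/\sin a$.
Then choose a small $\delta>0$ so that $u(t)=A\cdot\sin(t-\delta)$ satisfies $u(\frac\pi2)>1>u(a)$.
Set $v(t)=\sin t$ for $t\le\frac\pi2$ and $v(t)=1$ for $t\ge\frac\pi2$.
The function $\max\{u,v\}$ is uniformly close to $\sin t/\sin a$; we round off its corners.

Let $\chi$ be a smooth convex function such that $\chi(x)=\max\{1,x\}$ outside a small neighborhood of $1$.
Then $\chi(x)\ge\max\{1,x\}$, $\chi'(x)\ge0$ and $\chi(x)-x\cdot\chi'(x)\ge0$ everywhere.
Set $x=u/v$ and $f=v\cdot\chi(x)$.
The function $f$ equals $\sin t$ near $0$, equals $u$ near $\frac\pi2$, and equals $1$ near $a$.
So it is a profile, and $f\ge v$.
For $t\ne0,\frac\pi2$,
\[
f''+f=\chi'(x)\cdot(u''+u)+(\chi(x)-x\cdot\chi'(x))\cdot(v''+v)+v\cdot\chi''(x)\cdot(x')^2\ge0.
\]
By \ref{thm:AB}, $\B_n(f)$ is $\CAT(1)$.
Its boundary is totally geodesic, so arcs of great circles of length at most $\pi$ in the boundary are minimizing in $\B_n(f)$.
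\end{proof}

\begin{lemma}\label{lem:volume}
Let $\frac\pi2<r<\pi$ and $1\le M<L(r)$.
Then there is $\eps>0$ with the following property.
Suppose that $f$ and $g$ are profiles on $[0,r]$ and $[0,a]$ such that
\[
\bigl|f(t)-\tfrac{\sin t}{\sin r}\bigr|\le\eps,\qquad|g(t)-\sin t|\le\eps,\qquad\tfrac\pi2\le a\le\tfrac\pi2+\eps.
\]
Then for all large $n$, no $M$-Lipschitz map $\B_n(g)\to\B_n(f)$ is the identity on the boundary.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:L} fails for $M$.
So there are $t_0\in(0,r)$ and $\eps>0$ such that
\begin{equation}\label{eq:fail}
\frac{\sin t_0}{\sin r}-\eps>M\cdot(\cos\theta+2\eps),\qquad\text{where }\theta=\frac{r-t_0}M.
\end{equation}

Suppose that such maps exist for infinitely many $n$.
Each of them is onto, since a ball does not retract to its boundary.
The set $\{t\le t_0\}$ in $\B_n(f)$ lies at distance $r-t_0$ from the boundary.
Hence its preimage lies at distance at least $\theta$ from the boundary of $\B_n(g)$; that is, in the set $\{t\le a-\theta\}$.
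In particular, $\theta\le a$.
Comparing volumes, we get
\[\int_0^{t_0}f(t)^n\,dt\le M^{n+1}\cdot\int_0^{a-\theta}g(t)^n\,dt.\]
Take $n$-th roots and let $n\to\infty$. This gives
\[f(t_0)\le M\cdot\max\{\,g(t):0\le t\le a-\theta\,\}.\]
For $0\le t\le\frac\pi2-\theta+\eps$ we have $\sin t\le\cos\theta+\eps$.
So the maximum is at most $\cos\theta+2\eps$, which contradicts \eqref{eq:fail}.
\end{proof}

For $r>\frac\pi2$ we have $L(r)>1$, so in the remaining proofs we may assume that $M\ge1$.

\begin{proof}[Proof of \ref{thm:sharp}(a); smooth case]
Apply Lemma~\ref{lem:profile} on $[0,r]$, and on $[0,a]$ with $a$ slightly larger than $\frac\pi2$.
We get profiles $f$ and $g$ that meet the assumptions of Lemma~\ref{lem:volume}.
Glue $\U$ from $K=\B_n(f)$ and $\B_n(g)$ along their boundaries.
Both metrics are products near the boundary, so $\U$ is a smooth Riemannian sphere.
It is $\CAT(1)$ by Reshetnyak's theorem.
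The set $K$ is a ball of radius $r$ with totally geodesic boundary.
It is isometrically embedded in $\U$, and hence weakly convex.
By Lemma~\ref{lem:volume}, for large $n$ there is no $M$-Lipschitz retraction $\U\to K$.
\end{proof}

\begin{proof}[Proof of \ref{cor}; optimality]
If $r\le\frac\pi2$, then $L(r)=1$ and there is nothing to prove.
Let $r>\frac\pi2$ and $1\le M<M'<L(r)$.
By Lemmas~\ref{lem:profile} and~\ref{lem:volume}, there is a profile $f$ on $[0,r]$ such that the balls $\U_n=\B_n(f)$ are $\CAT(1)$ and, for large $n$, the inclusion $\Sph^n\to\U_n$ has no $M'$-Lipschitz extension to $\Sph^{n+1}_+$.
Taking $\mathcal X=\Sph^{n+1}$ settles (a).

For (b), set $m=n+1$ and give $\U_n^m$ the metric \eqref{eq:normalized}.
It is enough to construct maps $Q\colon\Sph^{n+1}_+\to\U_n^m$ with $Q(\xi)=(\xi,\dots,\xi)$ for $\xi\in\Sph^n$, whose Lipschitz constants tend to $1$ as $n\to\infty$.
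Indeed, for large $n$, the composition of $Q$ with an $M$-Lipschitz retraction to the diagonal would be an $M'$-Lipschitz extension.

Define $G\colon\RR^m\to\U_n$ by
\[G(\rho\cdot\xi)=(r\cdot\min\{1,2\rho\},\,\xi)\qquad\text{for }\rho\ge0,\ \xi\in\Sph^n.\]
This map is $C$-Lipschitz, where $C=2r\cdot\max|f'|$ does not depend on $n$.
Moreover, $\lip_xG\le1/|x|$ if $|x|>\frac12$.

Let $b_1,\dots,b_m$ be the standard basis of $\RR^m$.
Define linear maps $A_i\colon\RR^m\times\RR\to\RR^m$ by $A_i(x,u)=x+u\cdot b_i$.
For $z=(x,u)\in\Sph^{n+1}_+$, where $u\ge0$, set
\[Q(z)=(G(A_1z),\dots,G(A_mz)).\]
This map has the required boundary values.

For any unit vector $v=(x,u)$ we have $|A_iv|^2=1+2u\cdot x_i$.
Therefore
\[|A_iv|^2\le2\qquad\text{and}\qquad\frac1m\cdot\sum_i|A_iv|^2\le1+m^{-1/2}.\]
At most $m^{1/2}$ coordinates of a unit vector exceed $m^{-1/4}$ in absolute value.
So, for a given $z$, we have $|A_iz|^2\ge1-2m^{-1/4}$ for all but at most $m^{1/2}$ indices.
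It follows that, for large $m$, the image under $Q$ of a unit-speed curve has squared speed at most
\[\frac{1+m^{-1/2}}{1-2m^{-1/4}}+2C^2\cdot m^{-1/2}\]
almost everywhere.
This bound tends to $1$.
\end{proof}

\appendix
\section{Two-dimensional examples}\label{app:2d}

This appendix completes the proof of Theorem~\ref{thm:sharp}(a).
We use the theorem of Paul Erd\H os \cite{Erdos} that there are finite graphs whose girth and chromatic number are both arbitrarily large.

\begin{proof}[Proof of \ref{thm:sharp}(a); two-dimensional case]
Fix $1\le M<M'<L(r)$.
Choose $t_0\in(0,r)$ and $0<\eps<\frac{t_0}2$ such that
\begin{equation}\label{eq:fail2}
\sin t_0-2\eps>M'\cdot\sin r\cdot\cos\frac{r-t_0}{M'}.
\end{equation}
Let $\mathcal F$ be the set of $M'$-Lipschitz functions $u\colon[0,\frac\pi2]\to[0,r]$ with $u(0)=r$.
It is compact in the uniform norm, so it contains a finite $\eps$-net, say with $N$ elements.
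Choose $\eta>0$ so that $M\cdot\eta\le\eps$ and $\rho\cdot M\le M'$, where $\rho=1+\frac\eta\pi$.
Let $\Gamma$ be a finite connected graph with edges of length $\eta$, with chromatic number greater than $2N$, and with no cycles shorter than $2\pi\rho$.

\medskip\noindent\emph{The set $K$.}
For each pair of vertices of $\Gamma$ at distance at least $\pi$, attach an arc of length $\pi$ between them.
The resulting graph $\Sigma$ has no cycles shorter than $2\pi$, so it is $\CAT(1)$.
The metrics of $\Gamma$ and $\Sigma$ agree on $\Gamma$ after truncation at $\pi$, and
\begin{equation}\label{eq:Sigma}
|x-x'|_\Sigma\le\min\{|x-x'|_\Gamma,\ \pi+\eta\}\qquad\text{for }x,x'\in\Gamma.
\end{equation}
Set $K=[0,r]\times_f\Sigma$, where $f(t)=\sin t/\sin r$, and let $p$ be its tip.
By \ref{thm:AB}, $K$ is $\CAT(1)$.
The coordinate $t$ is the distance to $p$.
Identify $\Sigma$ with $\{r\}\times\Sigma$; clearly $|x-x'|_K\le|x-x'|_\Sigma$.

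The metrics of $K$ and $\Sigma$ also agree on $\Sigma$ after truncation at $\pi$.
Indeed, $f\ge f(r)=1$ near $r$, so geodesics of $\Sigma$ are local geodesics in $K$.
Hence $|x-x'|_K=|x-x'|_\Sigma$ if $|x-x'|_\Sigma\le\pi$.
If $|x-x'|_\Sigma>\pi$, choose a unit-speed geodesic $\beta\colon[0,\pi]\to\Sigma$ that starts at $x$.
The short map $\xi\mapsto\beta(\min\{|x-\xi|_\Sigma,\pi\})$ of the fiber induces a short map $K\to K$.
So $|x-x'|_K\ge|x-\beta(\pi)|_K=\pi$.

\medskip\noindent\emph{The space $\U$.}
The rescaled graph $\frac1\rho\cdot\Gamma$ is $\CAT(1)$.
Since $\rho\ge1$, so is the rescaled cone
\[\mathcal C=\rho\cdot\bigl((\tfrac1\rho\cdot\Gamma)\star\{s\}\bigr).\]
We keep the coordinates $(x,h)\in\Gamma\times[0,\frac\pi2]$ on $\mathcal C$.
The curves $h\mapsto(x,h)$ have speed $\rho$, and the map $x\mapsto(x,h)$ multiplies lengths by $\cos h$.
The distance in $\mathcal C$ between $(x,0)$ and $(x',0)$ equals the right-hand side of \eqref{eq:Sigma}.

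Let $\U$ be the length space glued from $K$ and $\mathcal C$ along $\Gamma$.
It is compact and two-dimensional.
After truncation of the metrics at $\pi$, the two copies of $\Gamma$ are isometric convex subsets.
Truncation does not affect the $\CAT(1)$ condition, so $\U$ is $\CAT(1)$ by Reshetnyak's theorem.
By \eqref{eq:Sigma}, paths in $\mathcal C$ give no shortcuts between points of $K$.
Thus $K$ is isometrically embedded and weakly convex in $\U$.

\medskip\noindent\emph{Nonexistence of a retraction.}
Suppose that $\Phi\colon\U\to K$ is an $M$-Lipschitz retraction.
For each $x\in\Gamma$, the function $u_x(h)=|p-\Phi(x,h)|$ belongs to $\mathcal F$.
Color each vertex $x$ by an element of the net that is $\eps$-close to $u_x$.
If each color class spanned a forest, the chromatic number would be at most $2N$.
So there is a cycle $c$ whose vertices all have the same color $u\in\mathcal F$.
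Since $M\cdot\eta\le\eps$, we have $|u_x-u|\le2\eps$ for every point $x\in c$.

Let $\ell$ be the length of $c$, and let $c_h$ be the loop $x\mapsto\Phi(x,h)$, $x\in c$.
If $u>2\eps$ on $[0,h]$, then the homotopy from $c_0=c$ to $c_h$ avoids $p$.
In this case the projection of $c_h$ to $\Sigma$ is freely homotopic to $c$.
As $\Sigma$ is a graph, this projection covers $c$, and so it has length at least $\ell$.

The loop $c_{\pi/2}$ is constant, so $u$ cannot stay above $2\eps$.
Let $h_0$ be the first moment at which $u=t_0$.
Then $\frac{r-t_0}{M'}\le h_0\le\frac\pi2$, and $u>2\eps$ on $[0,h_0]$.
Along $c_{h_0}$ the warping function is at least $(\sin t_0-2\eps)/\sin r$.
Therefore
\[
\frac{\sin t_0-2\eps}{\sin r}\cdot\ell\le\length c_{h_0}\le M\cdot\cos h_0\cdot\ell\le M'\cdot\cos\frac{r-t_0}{M'}\cdot\ell,
\]
which contradicts \eqref{eq:fail2}.
\end{proof}

\section{Estimates for the constant}\label{app:L}

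Inequality \eqref{eq:L} holds for large $L$, and at $t=r$ it forces $L\ge1$.
It is a closed condition, so $L(r)$ is well defined.
If $r\le\frac\pi2$, then $L(r)=1$, because
\[\sin r\cdot\cos(r-t)=\sin t+\cos r\cdot\sin(r-t)\ge\sin t.\]

Let $r\ge\frac\pi2$.
The lower bounds in \eqref{eq:bounds} come from $t=0$ and $t=\frac\pi2$.
For the first upper bound, set $L_0=\frac{2r}\pi$ and $L=L_0/\sin r$. Then
\[
L\cdot\sin r\cdot\cos\frac{r-t}L\ge L_0\cdot\cos\frac{r-t}{L_0}=L_0\cdot\sin\frac t{L_0}\ge\sin t.
\]
For the second, set $L=\frac1{\sin r}+\frac{r^2\sin r}2$. Then
\[
L\cdot\sin r\cdot\cos\frac{r-t}L\ge\sin r\cdot\Bigl(L-\frac{r^2}{2L}\Bigr)\ge1.
\]

\end{document}
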